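# A short solution of the Landau–Kolmogorov problem on an interval in the Taikov case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skorokhodov found the sharp bound for $|f^{(k)}(t)|$ on $[-1,1]$ in terms of $\|f\|_2$ and $\|f^{(r)}\|_2$. For $r\le 2$ he showed that this bound is largest at the endpoints. We give short proofs of both results, with no spectral theory. A separate section extends the endpoint theorem to all $r$ and $k$, as he conjectured.

## 1. Results

Fix integers $0\le k<r$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of real $L_2[-1,1]$. Let $H=H^r[-1,1]$ be the Sobolev space, and put $W=\{f\in H:\|f^{(r)}\|\le1\}$. Define
$$\Omega_t(\delta)=\sup\{|f^{(k)}(t)|: f\in W,\ \|f\|\le\delta\},\qquad \Omega(\delta)=\sup_{|t|\le1}\Omega_t(\delta).$$
The error of optimal recovery is
$$\mathcal E_t(\delta)=\inf_S\ \sup\{|f^{(k)}(t)-Sy|: f\in W,\ \|f-y\|\le\delta\}.$$
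Here $S$ ranges either over all maps $L_2\to\mathbb R$ or over all linear maps; everything below holds for both choices. Define $\mathcal E(\delta)$ in the same way, with $S:L_2\to L_\infty$ and error $\|f^{(k)}-Sy\|_\infty$. Taking $y=0$ and the functions $\pm f$ gives
$$\Omega_t\le\mathcal E_t,\qquad \Omega\le\mathcal E. \tag{1}$$

For $\lambda\ge0$ and $t\in[-1,1]$, consider the following problem. The unknown $u$ is smooth on each closed subinterval into which $t$ divides $[-1,1]$, and its derivatives are taken piecewise.

> **(P)** We have $u^{(r)}\in H$ and $(-1)^ru^{(2r)}+\lambda u=0$. When $u$ is extended by zero to $\mathbb R$, the only jump of $u,\dots,u^{(r-1)}$ is a jump of $u^{(r-1-k)}$ at $t$, equal to $(-1)^{k-1}$.

This combines the endpoint and interior boundary value problems of [S].

**Theorem A.** *Let $t\in[-1,1]$. For each $\lambda>0$, problem (P) has a unique solution $u_\lambda$. For each $\delta>0$ there is exactly one $\lambda>0$ with $\delta\lambda\|u_\lambda\|=\|u_\lambda^{(r)}\|$, and for this $\lambda$,*
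$$\Omega_t(\delta)=\mathcal E_t(\delta)=\delta\|u_\lambda^{(r)}\|+\|u_\lambda\|.$$

**Theorem B.** *Let $k=0$ or $k=r-1$; this includes every case with $r\le2$. Then for all $\delta\ge0$,*
$$\Omega(\delta)=\mathcal E(\delta)=\Omega_{-1}(\delta).$$

**Theorem C.** *The conclusion of Theorem B holds for all $0\le k<r$.*

### Previous work

Taikov [T] solved the problem on the line, and Gabushin [G1] on the half-line. On an interval, the best results I know, and the only earlier proofs, are Skorokhodov's [S]. His main theorems are Theorem A [S, Theorems 1 and 4] and the case $r\le2$ of Theorem B [S, Theorem 7]. He conjectured that $\Omega=\Omega_{-1}$ for all $r$, by analogy with Karlin's conjecture for uniform norms. For $r\ge3$ he obtained one sharp uniform additive inequality for each of $k=r-2$ and $k=r-1$ [S, Theorem 10].

The proof in [S] constructs the Green kernel of the clamped operator $(-1)^rD^{2r}$ and expands $u_\lambda$ in its eigenfunctions. To find $\lambda$, it differentiates a quotient of series, proves monotonicity, and computes the limits at $0$ and $\infty$. The recovery statements use quoted duality theorems. The endpoint theorem needs a pointwise estimate for every eigenfunction, which is proved there only for $r\le2$.

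### What is new

**Sections 2 and 3 are a complete proof of the main theorems of [S]**, and use none of those steps.

- The parameter $\lambda$ is read off from a Hahn–Banach extension. Its uniqueness follows from the equality case of Cauchy–Schwarz.
- The endpoint theorem reduces to the fact that one term of a sum of nonnegative matrices is at most the whole sum.

Sections 4 and 5 are supplements. Section 4 deduces the additive inequalities of [S]. Section 5 proves Theorem C. To my knowledge, Theorems B and C are new for $r\ge3$. I do not prove the conjecture on individual eigenfunctions that is also stated in [S].

The general tools are known. Duality for functionals appears in [G2], and recovery by quadratic regularization in [MM]. Positivity of compound matrices of differential systems appears in [Sch], and the signed cyclic shift in [P, GKL].

## 2. Proof of Theorem A

For $\lambda>0$, give $H$ the inner product $\langle f,g\rangle_\lambda=(f,g)+\lambda^{-1}(f^{(r)},g^{(r)})$. By the Riesz theorem there is a unique $g_\lambda=g_{\lambda,t}\in H$ with
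$$f^{(k)}(t)=\langle f,g_\lambda\rangle_\lambda\qquad(f\in H). \tag{2}$$

**The boundary value problem.** Let $u$ be piecewise smooth and extended by zero, and write $[\,\cdot\,]_x$ for the jump at $x$. Integration by parts gives
$$(f,u^{(r)})+(-1)^{r-1}(f^{(r)},u)=\sum_{x\in\{-1,t,1\}}\ \sum_{j<r}(-1)^{j-1}[u^{(r-1-j)}]_x\,f^{(j)}(x).$$
So the jump condition in (P) says exactly that the left side equals $f^{(k)}(t)$ for all $f\in H$. If $u$ solves (P), then $u^{(r)}$ therefore satisfies (2), and so
$$u^{(r)}=g_\lambda,\qquad u=(-1)^{r-1}g_\lambda^{(r)}/\lambda. \tag{3}$$
Conversely, define $u$ by the second formula in (3). Testing (2) on functions supported away from $\pm1$ and $t$ gives the first formula. Hence $u$ solves the differential equation, and (2) gives the jump condition. Thus (P) has exactly one solution, and the condition on $\lambda$ in Theorem A reads
$$\|g_\lambda\|=\delta\|g_\lambda^{(r)}\|. \tag{4}$$

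**An upper bound.** Call a pair $g,v\in L_2$ a *representation* if
$$f^{(k)}(t)=(f,g)+(f^{(r)},v)\qquad(f\in H).$$
Then $g\ne0$, as $f=x^k$ shows. Also $v\neq0$, because $f\mapsto f^{(k)}(t)$ is unbounded in the $L_2$ norm. For $f\in W$ and $\|f-y\|\le\delta$, Cauchy–Schwarz gives
$$|f^{(k)}(t)-(y,g)|\le\delta\|g\|+\|v\|. \tag{5}$$
Hence $\Omega_t(\delta)\le\mathcal E_t(\delta)\le\delta\|g\|+\|v\|$. Moreover, a function $f\in W$ with $\|f\|\le\delta$ has $f^{(k)}(t)=\delta\|g\|+\|v\|$ if and only if
$$f=\delta g/\|g\|,\qquad f^{(r)}=v/\|v\|. \tag{6}$$
The set $\{f\in W:\|f\|\le\delta\}$ is weakly compact in $H$. Fix $f_*$ in it with $f_*^{(k)}(t)=\Omega_t(\delta)$.

**Existence of $\lambda$.** Embed $H$ in $L_2\times L_2$ by sending $f$ to the pair $f,f^{(r)}$, and give the product the norm $\max(\|\cdot\|/\delta,\|\cdot\|)$. The functional $f^{(k)}(t)$ then has norm $\Omega_t(\delta)$. By Hahn–Banach there is a representation with $\delta\|g\|+\|v\|=\Omega_t(\delta)$. So $f_*$ satisfies (6). It follows that $g\in H$ and
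$$g^{(r)}=\lambda v,\qquad\text{where }\lambda=\frac{\|g\|}{\delta\|v\|}.$$
Thus $g=g_\lambda$, and (4) holds.

**The value.** Let $\lambda$ be any solution of (4). The pair $g_\lambda,\ g_\lambda^{(r)}/\lambda$ is a representation, and $f=g_\lambda/\|g_\lambda^{(r)}\|$ satisfies (6). So the upper bound is attained. By (3), this is the stated formula.

**Uniqueness of $\lambda$.** Since that bound equals $\Omega_t(\delta)$, the function $f_*$ also satisfies (6). So $g_\lambda=cf_*$ for some $c>0$. Putting $f=x^k$ and $f=f_*$ in (2) gives
$$k!=c\,(x^k,f_*),\qquad \Omega_t(\delta)=c\,(\delta^2+\lambda^{-1}).$$
The first equation determines $c$, and the second then determines $\lambda$. ∎

## 3. Proof of Theorem B

Steps 1 and 2 hold for every $k$.

### Step 1. Reduction to one inequality

Let $K_\lambda(t)=\langle g_{\lambda,t},g_{\lambda,t}\rangle_\lambda=g_{\lambda,t}^{(k)}(t)>0$. It suffices to prove
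$$K_\lambda(t)\le K_\lambda(-1). \tag{7}$$
Indeed, given $\delta>0$, choose $\lambda$ by (4) at the point $-1$, and put $Sy(t)=(y,g_{\lambda,t})$. This function of $t$ is continuous: it equals $F^{(k)}(t)$, where $F\in H$ is defined by $\langle F,\cdot\rangle_\lambda=(y,\cdot)$. By (5), Cauchy–Schwarz in $\mathbb R^2$, and (7), the error of $S$ at $t$ is at most
$$\delta\|g_{\lambda,t}\|+\lambda^{-1}\|g_{\lambda,t}^{(r)}\|\le\sqrt{(\delta^2+\lambda^{-1})K_\lambda(t)}\le\sqrt{(\delta^2+\lambda^{-1})K_\lambda(-1)}.$$
At $t=-1$ both inequalities are equalities, by (4), so the right side is $\Omega_{-1}(\delta)$. With (1), this gives $\Omega_{-1}\le\Omega\le\mathcal E\le\Omega_{-1}$. For $\delta=0$ all three quantities vanish: take for $S$ any linear extension of $f\mapsto f^{(k)}$.

The substitution $x\mapsto\lambda^{1/(2r)}(x+1)$ multiplies $K_\lambda$ by a constant. We may therefore take $\lambda=1$ and work on an interval $[0,L]$. Write $a$ for the evaluation point and $b=L-a$. We must show $K(a)\le K(0)$.

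### Step 2. A formula for $K(a)$

Put $m=r-1-k$ and $k'=2r-1-k$. On $\mathbb R^{2r}$, with basis $e_0,\dots,e_{2r-1}$, define
$$Ce_j=e_{j-1}\ \ (j\ge1),\qquad Ce_0=(-1)^{r-1}e_{2r-1},$$
$$Ee_k=(-1)^me_{k'},\qquad Ee_j=0\ \ (j\ne k).$$
Let $g$ be the function in (2), and let $Y=(g,g',\dots,g^{(2r-1)})^{\mathsf T}$. By (P) and (3):

- $Y'=CY$ away from $a$;
- at $a$, the vector $Y$ jumps by $-Ee_k$, which equals $-EY/K(a)$;
- at $0$ and $L$, it lies in $V=\operatorname{span}(e_0,\dots,e_{r-1})$.

If $a$ is an endpoint, the last statement refers to the value on the outer side of the jump. In all cases,
$$e^{bC}\bigl(1-E/K(a)\bigr)e^{aC}$$
maps a nonzero vector of $V$ into $V$. Hence its lower left $r\times r$ minor is zero.

To expand this minor, use $\bigwedge^r\mathbb R^{2r}$ with its standard orthonormal basis $e_J$, indexed by the $r$-element subsets of $\{0,\dots,2r-1\}$. For a matrix $A$, let $\Lambda A$ be its matrix of $r\times r$ minors, and let
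$$\widehat A(v_1\wedge\dots\wedge v_r)=\sum_i v_1\wedge\dots\wedge Av_i\wedge\dots\wedge v_r.$$
Recall that $\Lambda$ is multiplicative, that $\Lambda e^{sA}=e^{s\widehat A}$, and that $\Lambda(1+A)=1+\widehat A$ when $A$ has rank one. Put
$$U(s)=e^{s\widehat C},\qquad\alpha=e_{\{0,\dots,r-1\}},\qquad\beta=e_{\{r,\dots,2r-1\}}.$$
The vanishing of the minor now reads
$$K(a)\,\langle U(L)\alpha,\beta\rangle=\langle U(b)\,\widehat E\,U(a)\alpha,\beta\rangle. \tag{8}$$

A *down move* replaces an element $j$ of $J$ by $j-1 \pmod{2r}$, provided that place is free. *Up moves* are defined likewise. Then $\widehat Ce_J$ is the sum of the $e_{J'}$ over all down moves $J\to J'$. No signs occur, because the factor $(-1)^{r-1}$ in $Ce_0$ cancels the sign from reordering the wedge product. In the same way, $\widehat{C^{-1}}$ is the sum of all up moves.

Down moves lead from any set to $\{0,\dots,r-1\}$, from there to $\{r,\dots,2r-1\}$, and from there to any set. Hence all entries of $U(s)$ are positive for $s>0$.

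### Step 3. The comparison

- If $k=0$, then $\widehat E$ is the down move $0\to2r-1$. This is the only down move available from $\alpha$. Put $T=\widehat C$.
- If $k=r-1$, then $\widehat E$ is the up move $r-1\to r$. This is the only up move available from $\alpha$. Put $T=\widehat{C^{-1}}$.

In both cases $\widehat E\le T$ entrywise and $T\alpha=\widehat E\alpha$. Also $T$ commutes with $U(s)$, since $C^{\pm1}$ commutes with $C$. Therefore
$$\langle U(b)\widehat EU(a)\alpha,\beta\rangle\le\langle U(b)TU(a)\alpha,\beta\rangle=\langle U(L)T\alpha,\beta\rangle=\langle U(L)\widehat E\alpha,\beta\rangle. \tag{9}$$
By (8), this says $K(a)\le K(0)$. ∎

For $r=1$, inequality (9) is simply $\cosh a\cosh b\le\cosh(a+b)$.

This completes the proof of the main theorems of [S].

## 4. Supplement: the additive inequalities

Let $B_t(A)$ be the least $B\in[0,\infty]$ such that $|f^{(k)}(t)|\le A\|f\|+B$ on $W$. When finite, it is the best constant in
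$$|f^{(k)}(t)|\le A\|f\|+B\|f^{(r)}\|\qquad(f\in H).$$

There is exactly one representation $g_0,v_0$ in which $g_0$ is a polynomial of degree less than $r$. Indeed, $g_0$ must represent $f^{(k)}(t)$ on such polynomials, and Taylor's formula then gives $v_0$. As in Section 2, $u_0=(-1)^{r-1}v_0$ is the unique solution of (P) for $\lambda=0$, and $u_0^{(r)}=g_0$.

**Corollary** ([S, Theorems 2 and 5]). *The pairs $(A,B_t(A))$ with $B_t(A)<\infty$ are exactly the pairs $(\|u_\lambda^{(r)}\|,\|u_\lambda\|)$, $\lambda\ge0$.*

*Proof.* Put $v_\lambda=(-1)^{r-1}u_\lambda$, so that $g_\lambda^{(r)}=\lambda v_\lambda$. Testing on multiples of $g_0$ shows that $B_t(A)<\infty$ requires $A\ge\|g_0\|$. By Cauchy–Schwarz, $B_t(\|g_\lambda\|)\le\|v_\lambda\|$. For $\lambda>0$, a multiple of $g_\lambda$ gives equality.

Let $G=g_\lambda-g_\mu$ and $w=v_\lambda-v_\mu$. Then $(f,G)+(f^{(r)},w)=0$ for all $f\in H$. Taking for $f$ the $r$-fold integral of $w$, and then $f=G$, gives
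$$\|w\|\le \mathrm{const}\cdot\|G\|,\qquad \|G\|^2\le|\lambda-\mu|\,\|v_\mu\|\,\|w\|.$$
So $g_\lambda$ and $v_\lambda$ are continuous in $\lambda\ge0$. Letting $\lambda\to0$ in $B_t(\|g_0\|)\ge B_t(\|g_\lambda\|)=\|v_\lambda\|$ gives equality at $\lambda=0$ too.

It remains to show that $\|g_\lambda\|$ is unbounded. Otherwise $v_\lambda$ is also bounded, by the first estimate with $\mu=0$. Moreover $v_\lambda=g_\lambda^{(r)}/\lambda\to0$ in distributions as $\lambda\to\infty$. A weak limit point would then be a representation with $v=0$, which is impossible. ∎

Since $B_t(A)=\sup_\delta(\Omega_t(\delta)-A\delta)$, the equality $\Omega=\Omega_{-1}$ gives $\sup_tB_t=B_{-1}$. So the sharp pairs for $\|f^{(k)}\|_\infty$ are those for $t=-1$. With Theorem B this gives [S, Theorem 8]. With Theorem C it extends [S, Theorem 10] to all $k$ and all $\lambda\ge0$.

## 5. Supplement: proof of Theorem C

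Only Step 3 has to be replaced. We may assume $1\le k\le r-2$. We may also assume $0<a<L$, since $K(L)=K(0)$ by reflection.

Let $\Delta=\{k+1,\dots,k'-1\}$, a set of $2m$ elements. Define
$$R_he_J=e_{(J\setminus\{k\})\cup\{k'\}}\quad\text{if } k\in J,\ k'\notin J,\ |J\cap\Delta|=h,$$
and $R_he_J=0$ otherwise. Reordering wedge products gives $\widehat E=\sum_{h=0}^{2m}(-1)^{h-m}R_h$. Put
$$c_h=\langle U(b)R_hU(a)\alpha,\beta\rangle\ge0.$$

**Lemma 1.** $\sum_h(-1)^{h-m}c_h\le c_m$.

**Lemma 2.** *There is a matrix $T$, commuting with every $U(s)$, such that $T\ge R_m$ entrywise and $T\alpha=\widehat E\alpha$.*

These lemmas give
$$\langle U(b)\widehat EU(a)\alpha,\beta\rangle\le c_m\le\langle U(b)TU(a)\alpha,\beta\rangle.$$
So (9) holds again, and Theorem C follows.

### Proof of Lemma 1

We use a classical fact of Gantmacher and Krein [GK, Ch. V]. Sign changes are counted after discarding zeros.

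> If all maximal minors of a real matrix with $n$ rows are positive, then a nonzero vector in its row space has at most $n-1$ sign changes, and a nonzero vector in its kernel has at least $n$.

Here is the short argument. Any $n+1$ entries of a vector in the row space satisfy a linear relation with strictly alternating coefficients, by Laplace expansion. So these entries cannot strictly alternate. A nonzero kernel vector has more than $n$ nonzero entries. If it had fewer than $n$ sign changes, we could split its support into $n$ consecutive blocks of constant sign. Summing the columns in each block, weighted by the absolute values of the entries, would give $n$ dependent vectors. But their determinant is positive by multilinearity.

*Symmetry.* The involution $J\mapsto\{j:2r-1-j\notin J\}$ preserves down moves, fixes $\alpha$ and $\beta$, and exchanges $R_h$ with $R_{2m-h}$. Hence $c_h=c_{2m-h}$.

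*A determinant.* Let $p=U(a)\alpha$, $q=U(b)^{\mathsf T}\beta$ and $n=r-1$. Then
$$c(z):=\sum_hc_hz^h=\sum_Jp_{J\cup\{k\}}\,q_{J\cup\{k'\}}\,z^{|J\cap\Delta|},$$
where $J$ runs over the $n$-subsets of the $2n$ indices other than $k,k'$. List these indices cyclically, starting at $k+1$.

The positive numbers $p_{J\cup\{k\}}$ are the maximal minors of an $n\times2n$ matrix $P$. To construct it, note that the coordinates of $p$ are the maximal minors of an $r\times2r$ matrix. In any matrix with $d$ rows, moving the first column to the end and multiplying it by $(-1)^{d-1}$ preserves the minor on each set of columns. Rotate column $k$ to the front in this way. Make it the first unit vector by row operations of determinant one. Then delete the first row and the columns $k,k'$.

The same construction, followed by a rotation, gives a matrix $Q$ with maximal minors $q_{J\cup\{k'\}}$. By Cauchy–Binet,
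$$c(z)=\det(PZQ^{\mathsf T}),\qquad Z=\operatorname{diag}(\underbrace{z,\dots,z}_{2m},1,\dots,1).$$

*The zeros are real.* Suppose $c(z)=0$ with $z\notin(-\infty,0]$. Then some nonzero $v$ in the complex row space of $Q$ has $PZv=0$. Let $\ell(v)$ be the sum of the angles, each in $[0,\pi]$, between consecutive nonzero entries of $v$. Considering one pair of entries at a time shows that
$$\ell(v)=\int_0^\pi\#\{\text{sign changes of }\operatorname{Re}(e^{i\theta}v)\}\,d\theta.$$
Hence $\ell(v)\le(n-1)\pi$ and $\ell(Zv)\ge n\pi$. But $Z$ changes at most one of the angles, and by at most $|\arg z|<\pi$. This is a contradiction.

So $c$ has only real zeros, and its nonnegative coefficients are unimodal by Newton's inequalities. By symmetry, $c_m\ge c_{m+1}\ge\dots\ge c_{2m}\ge0$. Therefore
$$\sum_h(-1)^{h-m}c_h=c_m-2(c_{m+1}-c_{m+2}+\cdots)\le c_m.\qquad∎$$

### Proof of Lemma 2

The matrix $T$ will be a noncommutative Schur function of hook shape, in the sense of [FG, P, KS]. We verify the required properties directly.

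Write $C^{-1}=\sum_jC_j$, where $C_j$ is the rank-one part sending $e_j$ to $\pm e_{j+1}$, with indices modulo $2r$. Then $\sigma_j=\widehat{C_j}$ is the up move $j\to j+1$. It has nonnegative entries, and $\sigma_j^2=0$. For indeterminates $w_j$, put $C_w=\sum_jw_jC_j$ and form the power series
$$\Phi(x,y)=\Lambda\bigl[(1-xC_w)^{-1}(1+yC_w)\bigr].$$
It equals $1$ when $y=-x$. Let $T(w)$ be the coefficient of $x^my^m$ in $(\Phi-1)/(x+y)$, and put $T=T(1,\dots,1)$. Since $C^{-1}$ commutes with $C$, the matrix $T$ commutes with $U(s)$.

*Nonnegativity.* The polynomial $T(w)$ is homogeneous of degree $2m+1<2r$. So each of its monomials omits some variable, and its coefficient can be computed with that variable set to zero. Order the remaining $N=2r-1$ indices cyclically, starting after the omitted one. Let $\tau_1,\dots,\tau_N$ be the matrices $w_j\sigma_j$ in this order.

We have $C_iC_j=0$ unless $i$ immediately follows $j$. Thus $1+yC_w$ is the product of the factors $1+yw_jC_j$ in increasing order, and $(1-xC_w)^{-1}$ is the product of the factors $1+xw_jC_j$ in decreasing order. Hence
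$$\Phi=(1+x\tau_N)\cdots(1+x\tau_1)(1+y\tau_1)\cdots(1+y\tau_N).$$
Expand from the middle, using $(1+x\tau_i)(1+y\tau_i)=1+(x+y)\tau_i$. With the omitted variable set to zero, this gives
$$T(w)=\sum_{\substack{i<i_1<\dots<i_m\\ i<j_1<\dots<j_m}}\tau_{i_m}\cdots\tau_{i_1}\,\tau_i\,\tau_{j_1}\cdots\tau_{j_m}. \tag{10}$$
So every coefficient of $T(w)$ is a nonnegative matrix. Each word in (10), read from the right, makes $m+1$ moves of decreasing index and then $m$ moves of increasing index.

*The bound $T\ge R_m$.* Suppose $R_me_J\ne0$, and omit the variable $w_{k'}$. Consider the word that applies $\sigma_j$ for $j\in(J\cap\Delta)\cup\{k\}$ in decreasing order, and then for $j\in\Delta\setminus J$ in increasing order. It occurs in (10). Its first part moves each element of $(J\cap\Delta)\cup\{k\}$ up one step. Its second part carries each of them on to the original position of the next, and the last to $k'$. So this word sends $e_J$ to $R_me_J$.

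*The value $T\alpha$.* Consider a word in (10) that does not annihilate $\alpha$. Its first move is $\sigma_{r-1}$. After the moves $\sigma_{r-1},\dots,\sigma_j$, with $j\ge k$, only $\sigma_{j-1}$ and $\sigma_r$ are available. Consecutive indices that avoid the omitted one keep their natural order. So the decreasing part must be $\sigma_{r-1},\dots,\sigma_k$. Likewise, the increasing part must be $\sigma_r,\dots,\sigma_{k'-1}$.

Thus exactly one word contributes. It occurs once, in the coefficient of $w_k\cdots w_{k'-1}$. Hence $T\alpha=R_m\alpha=\widehat E\alpha$. ∎
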